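\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{3SUM in Preprocessed Universes: Below $n^{1.5}$ for Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasliwal, Polak, and Sharma showed how to preprocess three sets of $n$ integers so that 3SUM on any of their subsets takes time $\Ot(n^{1.5})$. This exponent has not moved since, not even after the 3SUM hypothesis was refuted.

We beat it for universes that are Cartesian products, with no assumption on the sets being multiplied. Two factors suffice: if the smaller one has size $s \le n^{4/11}$, a query takes time $O(n^{1.5+\eps}/s^{1/8})$. With many small factors the time drops to $O(n^{10/7+\eps})$, deterministically and without preprocessing. The same bound holds for all sets of integers whose binary representations are recognized by ordered branching programs of width $n^{o(1)}$. The algorithms count the false positives of a hash function by fast matrix multiplication, without listing them.

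For \emph{every} universe, product or not, we deduce that the associated 3SUM tensor has asymptotic rank at most $n^{10/7}$. The best general bound had exponent $1.5$. Hence no lower bound method for tensor rank that is multiplicative under tensor products can prove the exponent $1.5$ optimal. Improving the time of a single query on an arbitrary universe remains open.
\end{abstract}

\section{Introduction}

The 3SUM problem asks whether three given sets of $n$ integers contain elements $a$, $b$, $c$, one from each set, such that $a+b=c$. It was long believed to require quadratic time. Alman and Vassilevska Williams~\cite{AV26} recently disproved this, and the exponent has since been lowered to about $1.921$~\cite{CIMY26,Car26}.

In the \emph{preprocessed universes} setting of Bansal and Williams~\cite{BW12}, three sets $A$, $B$, $C$ of size $n$ are known in advance, and each query is a 3SUM instance $A' \subseteq A$, $B' \subseteq B$, $C' \subseteq C$. The query exponent went from $13/7$~\cite{CL15} to $11/6$~\cite{CVX23}, and then to $1.5$ in the work of Kasliwal, Polak, and Sharma~\cite{KPS25}. Their algorithm counts the solutions modulo a prime $p$ with the Fast Fourier Transform (FFT). It then subtracts the \emph{false positives}, the triples that are solutions modulo $p$ but not over the integers, by scanning a stored list. The two steps cost about $p$ and $n^3/p$.

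Later work improved the space~\cite{KKMV26,CKK26}, lowered the preprocessing time, and handled real inputs~\cite{FS26}, but the query exponent stayed at $1.5$. Fischer and Schmidt~\cite{FS26} observe that the subquadratic 3SUM algorithms do not appear to help with it.

The same exponent arises from an unrelated method. When $A$, $B$, $C$ are high Cartesian powers of fixed sets, an argument of Strassen~\cite{Str88} (see also~\cite{BCLP25}) answers a query in time $O(n^{2\omega/3+\eps})$, where $\omega$ is the exponent of matrix multiplication. With the recent bound $\omega \le 9/4$~\cite{Ope26}, this is again $O(n^{1.5+\eps})$.

Such universes already contain the basic hard example. Take
\[
A_0=\{(i,j,0)\},\qquad B_0=\{(0,-j,k)\},\qquad C_0=\{(i,0,k)\},\qquad i,j,k\in\{0,1\}.
\]
A query on the $d$-th powers of these sets, which have size $n=4^d$, is triangle detection in a tripartite graph with $\sqrt n$ vertices per part. So even on products, going below $n^{1.5}$ requires a truly subcubic algorithm for triangle detection.

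\subsection{Our results}

We show that hashing and matrix multiplication together go below $n^{1.5}$ on product universes. In such a universe $A=A_1\times\dots\times A_d$, and likewise for $B$ and $C$, with coordinatewise addition. Equivalently, we have integers written with $d$ digits in a radix large enough to avoid carries, and each digit ranges over its own set. We call $(A_i,B_i,C_i)$ the $i$-th \emph{factor}. The factors are arbitrary sets of integers; in particular, they need not have small sumsets.

\paragraph{The algorithm.}
Consider two factors, one with sets of size $m$ and a smaller one with sets of size $s$, so that $n=ms$. We hash the first coordinate modulo a prime $p$. Counting the solutions of the hashed instance costs about $p\cdot s^{1.5}$, by the method of~\cite{KPS25} applied to the second coordinate.

It remains to correct for about $m^3/p$ false positives in the first coordinate. Each of them carries a 3SUM instance of size $s$ in the second coordinate, and on its own would cost $s^{1.5}$. However, $s$ false positives with the same target $c_1\in C_1$ can be handled by a single product of $s\times s$ matrices, which costs about $s^{5/4}$ for each of them. Since false positives have become cheaper, we can afford a smaller prime. For $s\le n^{4/11}$ this gives query time $O(n^{1.5+\eps}/s^{1/8})$ (Theorem~\ref{thm:two}). For example, on a product of three factors of equal size we can merge two of them and get the exponent $35/24<1.459$.

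\paragraph{What if there are many factors?}
Then we hash each coordinate separately and apply inclusion--exclusion. The false positives of three disjoint groups of coordinates can be partitioned into matrix products, whatever the factors are. For $d$ factors of equal size the exponent is $10/7+2/(7d)$ (Theorem~\ref{thm:many}).

When all factors are small, we get time $O(n^{10/7+\eps})$ with neither preprocessing nor randomness (Theorem~\ref{thm:fine}). This extends to sets of ordinary integers, added with carries, in which membership can be tested by one pass over the bits with $o(\log n)$ bits of memory (Theorem~\ref{thm:bp}). Table~\ref{tab:results} collects the bounds.

\paragraph{Arbitrary universes.}
Any three sets of $n$ integers define a tensor $\sum_{a+b=c}x_ay_bz_c$. Its rank is, up to a constant factor, the number of multiplications needed to count weighted solutions by an arithmetic circuit. We prove that its \emph{asymptotic} rank is at most $n^{10/7}$ (Theorem~\ref{thm:rank}). Both~\cite{KPS25} and~\cite{Str88,Ope26} give the exponent $1.5$ here. Thus lower bounds on asymptotic rank cannot show that the algorithm of~\cite{KPS25} is optimal, for any choice of universe.

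\paragraph{What we do not prove.}
We do not improve the time of a single query on an arbitrary universe. Our matrix products come from the product structure, and we do not know how to find them in, say, random subsets of $[n^{1.5}]$. We also need $C$ to be structured, so our bounds do not cover the variant of~\cite{CL15,KPS25} in which $C'$ is an arbitrary set.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Universe & Preprocessing & Query\\
\midrule
\cite{CL15} & arbitrary & $\Ot(n^2)$ & $\Ot(n^{13/7})$\\
\cite{CVX23} & arbitrary & $\Ot(n^2)$ & $\Ot(n^{11/6})$\\
\cite{KPS25} & arbitrary & $O(n^2)$ & $\Ot(n^{1.5})$\\
\cite{Str88,Ope26} & powers of fixed sets & none & $O(n^{1.5+\eps})$\\
\textbf{Theorem~\ref{thm:two}} & two factors, one of size $s\le n^{4/11}$ & $\Ot(n^2/s^2)$ & $O(n^{1.5+\eps}/s^{1/8})$\\
\textbf{Theorem~\ref{thm:many}} & $d$ factors of size $n^{1/d}$ & $\Ot(n^{2/d})$ & $O(n^{10/7+2/(7d)+\eps})$\\
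\textbf{Theorem~\ref{thm:fine}} & factors of size $n^{o(1)}$ & none & $O(n^{10/7+\eps})$\\
\textbf{Theorem~\ref{thm:bp}} & sets of width $n^{o(1)}$ & none & $O(n^{10/7+\eps})$\\
\bottomrule
\end{tabular}
\caption{Bounds for universes whose three sets have at most $n$ elements each.}
\label{tab:results}
\end{table}

\paragraph{Model of computation and input range.}
We use the word RAM with $\Theta(\log n)$-bit words. A product has $O(\log n)$ factors, and the integers in the factors have $(\log n)^{O(1)}$ bits. This includes the usual case of polynomially bounded inputs.

\subsection{Other related work}

Subtracting false positives from a count obtained by FFT also underlies the co-nondeterministic 3SUM algorithm of Carmosino et al.~\cite{CGIMPS16}. Forming a matrix product from three differently oriented pieces is the idea behind Strassen's bound~\cite{Str88}, and our Lemma~\ref{lem:stars} is a version of it for sparse relations. Expanding a Kronecker power of a sum of a cheap part and a sparse part is familiar from circuits based on non-rigid matrices~\cite{Alm21}. What is new here is the combination of these ideas and the resulting exponents.

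Alman and Li~\cite{AL26} give a general refinement of Strassen's bound. Other structured cases of 3SUM, such as clustered sets and sets of low rank, are studied in~\cite{CL15,FJX26}.

\paragraph{Lower bounds.}
Gajulapalli et al.~\cite{GGKS26} rule out space and query time $n^{1.08}$ for preprocessed 3SUM, assuming a non-uniform conjecture on Hamiltonian paths. As reported in~\cite{CMZ26}, Liu proved a lower bound of $2^{3t-O(\log t)}$ on the asymptotic rank of the tensor of partitions of $3t$ elements into three $t$-sets. Encoding sets by their indicator vectors makes this a 3SUM tensor with $n=\binom{3t}{t}$. Together with Theorem~\ref{thm:rank}, this puts the worst-case asymptotic rank exponent of 3SUM tensors between $1.088$ and $10/7$. Our proofs use neither of these results.

\section{Preliminaries}

\subsection{Notation}

Let $[n]=\{0,\dots,n-1\}$. The notation $\Ot$ hides factors polylogarithmic in $n$. A \emph{universe} is a triple $\U=(A,B,C)$ of nonempty finite sets of integers or integer vectors. Its \emph{size} is $\max\{|A|,|B|,|C|\}$. Products of universes, and products of relations $E_i\subseteq A_i\times B_i\times C_i$, are taken componentwise.

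For a relation $E\subseteq A\times B\times C$, and for vectors $x$ and $y$ over a commutative ring, indexed by $A$ and $B$, define the vector $\Phi_E(x,y)$, indexed by $C$, by
\[
\Phi_E(x,y)_c=\sum_{a,b\,:\,(a,b,c)\in E}x_a\,y_b .
\]
This is linear in the indicator function $\mathbf 1_E$.

Let $T=\{(a,b,c)\in A\times B\times C:a+b=c\}$. From now on a \emph{query} consists of integer vectors $x$ and $y$ with $O(\log n)$-bit entries, and its answer is $\Phi_T(x,y)$. If $x$ and $y$ are the indicator vectors of $A'$ and $B'$, the answer gives the number of solutions containing each $c\in C$. In particular, it decides 3SUM for $A'$, $B'$ and any $C'\subseteq C$.

For an integer universe and a prime $p$, we write
\[
G=\{(a,b,c)\in A\times B\times C: a+b\equiv c \pmod p\},\qquad F=G\setminus T .
\]
For the $i$-th factor of a product, these objects are denoted $T_i$, $p_i$, $G_i$, $F_i$.

We can \emph{merge} several factors into a single integer factor. If all coordinates have absolute value at most $\Lambda$, replace each vector $v$ by $\sum_j v_j(3\Lambda+1)^j$. This map is additive, and it sends no nonzero vector with entries in $[-3\Lambda,3\Lambda]$ to zero. Hence it is injective on each of the three sets, and it preserves both solutions and non-solutions. Bit lengths remain polylogarithmic.

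\subsection{Tools}

The first tool is the standard bound on false positives, as used in~\cite{KPS25}.

\begin{lemma}[Choosing a prime]\label{lem:hash}
There is a constant $c_0\ge1$ with the following property. Consider a universe of size at most $m$, with integers of absolute value at most $2^\ell$, where $\ell\ge1$, and let $m\le r\le m^2$. Then some prime $p\in[r,2r]$ satisfies $|F|\le c_0\ell\, m^3/r$. For polylogarithmic $\ell$, such a prime and its list $F$ can be found in expected time $\Ot(m^2)$, or deterministically in time $\Ot(m^5)$.
\end{lemma}

\begin{proof}
For $m=1$ take $p=2$, so assume $r\ge2$. The interval $[r,2r]$ contains $\Omega(r/\log r)$ primes. A nonzero value $a+b-c$ has at most $(\ell+2)/\log_2r$ prime divisors in it. A uniformly random prime from the interval therefore gives $\mathbb E|F|=O(\ell m^3/r)$. By Markov's inequality, for a suitable $c_0$ at least half of the primes satisfy the bound.

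To list $F$, sort $C$ by residue, and for each pair $(a,b)$ scan the elements congruent to $a+b$. All but at most one of them yield false positives. Abandon the prime as soon as the list exceeds the bound. One attempt takes time $\Ot(m^2+m^3/r)=\Ot(m^2)$, and at most two random attempts are needed in expectation. The deterministic algorithm checks all triples against all primes in the interval.
\end{proof}

For $\Gamma=\Z_{p_1}\times\dots\times\Z_{p_h}$, the group ring $\Z[\Gamma]$ consists of the formal sums $\sum_{\gamma\in\Gamma}u_\gamma X^\gamma$ with integer coefficients, where $X^\gamma X^{\gamma'}=X^{\gamma+\gamma'}$. We allow $h=0$, which gives $\Z$. For constant $h$ and $O(\log n)$-bit coefficients, a ring operation takes time $\Ot(|\Gamma|)$ by FFT.

The second tool is the theorem of~\cite{Ope26} that the exponent of matrix multiplication over $\mathbb C$ is at most $9/4$. We use it in the following form.

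\begin{lemma}[Matrix multiplication]\label{lem:mm}
Fix $\eps>0$ and $h\ge0$, and let $w,|\Gamma|\le n^{O(1)}$. Two $w\times w$ matrices over $\Z[\Gamma]$ with $O(\log n)$-bit coefficients can be multiplied in time $\Ot(w^{9/4+\eps}\,|\Gamma|)$.
\end{lemma}

\begin{proof}
The exponent depends only on the characteristic of the field~\cite{Sch81}. So for some constant $q\ge2$ there is a bilinear algorithm over $\mathbb Q$ that multiplies $q\times q$ matrices with at most $q^{9/4+\eps}$ multiplications. After clearing denominators, it has integer coefficients and computes $\Delta$ times the product, for some constant integer $\Delta\ge1$. Apply it recursively to depth $\lceil\log_qw\rceil$, and divide by the corresponding power of $\Delta$ at the end. This takes $O(w^{9/4+\eps})$ ring operations. The linear combinations at each level add $O(1)$ bits to the coefficients, so all coefficients have $O(\log n)$ bits.
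\end{proof}

\section{Algorithm for two factors}

We begin with the algorithm sketched in the introduction.

\begin{theorem}\label{thm:two}
Fix $\eps>0$. Let $\U_1$ and $\U_2$ be integer universes of size at most $m$ and $s$, respectively, where $s\le m^{4/7}$, and let $n=ms$. The universe $\U_1\times\U_2$ can be preprocessed in expected time $\Ot(m^2)$ so that every query is answered in worst-case time $O(n^{1.5+\eps}/s^{1/8})$.
\end{theorem}

The condition $s\le m^{4/7}$ is the same as $s\le n^{4/11}$. Let $Q=m^{3/2}s^{11/8}=n^{1.5}/s^{1/8}$.

\paragraph{Preprocessing.}
Apply Lemma~\ref{lem:hash} to $\U_1$ with $r=m^{3/2}s^{-1/8}$, and to $\U_2$ with $r=s^{3/2}$. We obtain
\[
p_1=O(m^{3/2}s^{-1/8}),\qquad |F_1|=\Ot(m^{3/2}s^{1/8}),\qquad p_2=O(s^{3/2}),\qquad |F_2|=\Ot(s^{3/2}).
\]
Store $F_1$, grouped by its third component. Also store $F_2$ and the at most $s^2$ triples of $T_2$.

\paragraph{Query.}
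Since $\mathbf 1_{T_i}=\mathbf 1_{G_i}-\mathbf 1_{F_i}$, we have
\[
\Phi_{T_1\times T_2}=\Phi_{G_1\times G_2}-\Phi_{G_1\times F_2}-\Phi_{F_1\times T_2}.
\]
We evaluate the three terms in turn.

For the first term, multiply $\sum_ax_aX^a$ by $\sum_by_bX^b$ in $\Z[\Z_{p_1}\times\Z_{p_2}]$. The value at $c$ is the coefficient of $X^c$. This takes time $\Ot(n+p_1p_2)=\Ot(Q)$.

For the second term, form the following elements of $\Z[\Z_{p_1}]$, for all $a_2\in A_2$ and $b_2\in B_2$:
\[
\bar x_{a_2}=\sum_{a_1\in A_1}x_{(a_1,a_2)}X^{a_1},\qquad
\bar y_{b_2}=\sum_{b_1\in B_1}y_{(b_1,b_2)}X^{b_1}.
\]
Compute $\Phi_{F_2}(\bar x,\bar y)$ with one ring multiplication for each triple of $F_2$. The value at $(c_1,c_2)$ is the coefficient of $X^{c_1}$ in the entry indexed by $c_2$. This takes time $\Ot(n+(s+|F_2|)p_1)=\Ot(Q)$.

For the third term, fix $c_1\in C_1$. Let $(a^1,b^1,c_1),\dots,(a^k,b^k,c_1)$ be the triples of $F_1$ that end in $c_1$. Define an $|A_2|\times k$ matrix $M$ and a $k\times|B_2|$ matrix $N$ by
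\[
M[a_2,l]=x_{(a^l,a_2)},\qquad N[l,b_2]=y_{(b^l,b_2)} .
\]
Then
\[
\Phi_{F_1\times T_2}(x,y)_{(c_1,c_2)}=\sum_{a_2,b_2\,:\,(a_2,b_2,c_2)\in T_2}(MN)[a_2,b_2].
\]
We compute $MN$ as a sum of $\lceil k/s\rceil$ products of $s\times s$ matrices, and then scan $T_2$ once. Over all $c_1$ there are at most $|F_1|/s+m$ such products. By Lemma~\ref{lem:mm} the time is
\[
\Ot\big((|F_1|/s+m)\,s^{9/4+\eps/2}\big)=\Ot\big((m^{3/2}s^{11/8}+ms^{9/4})\,n^{\eps/2}\big).
\]
The assumption $s\le m^{4/7}$ gives $ms^{9/4}\le Q$. So the whole query takes time $O(Qn^\eps)$, which proves Theorem~\ref{thm:two}.

\paragraph{Remarks.}
Randomness affects only the preprocessing time, and all answers are exact. At $s=n^{4/11}$ the query exponent is $16/11<1.455$, and the stored lists have total length $\Ot(n)$.

\section{Algorithm for many factors}\label{sec:many}

With more factors, all three dimensions of the matrix products can come from false positives.

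\begin{theorem}\label{thm:many}
Fix an integer $d\ge1$ and $\eps>0$. Let $\U_1,\dots,\U_d$ be integer universes of size at most $m$, and let $n=m^d$. Their product can be preprocessed in expected time $\Ot(m^2)$, or in deterministic time $\Ot(m^5)$, so that every query is answered in worst-case time $O(n^{10/7+2/(7d)+\eps})$.
\end{theorem}

The key step applies to any three relations.

\begin{lemma}[Three sparse relations]\label{lem:stars}
Let $E_i\subseteq A^{(i)}\times B^{(i)}\times C^{(i)}$ for $i=1,2,3$, and let $w\ge1$ be an integer. Over any commutative ring, $\Phi_{E_1\times E_2\times E_3}(x,y)$ can be computed from at most
\[
\Big(\frac{|E_1|}{w}+|A^{(1)}|\Big)\Big(\frac{|E_2|}{w}+|B^{(2)}|\Big)\Big(\frac{|E_3|}{w}+|C^{(3)}|\Big)
\]
products of $w\times w$ matrices. The nonzero entries of the left and right matrices are entries of $x$ and $y$, respectively, and each entry of each product is added to at most one output.
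\end{lemma}

\begin{proof}
Group the triples of $E_1$ by their first component. Cut each group into pieces of $w$ triples, and at most one smaller piece. This gives at most $|E_1|/w+|A^{(1)}|$ pieces. Do the same for $E_2$ using the second component, and for $E_3$ using the third.

Choose one piece of each relation. The three pieces have the form
\[
\{(a_1,\,b_1^i,\,c_1^i)\}_i,\qquad \{(a_2^j,\,b_2,\,c_2^j)\}_j,\qquad \{(a_3^l,\,b_3^l,\,c_3)\}_l,
\]
where each of $i$, $j$, $l$ takes at most $w$ values. For fixed $i$ and $j$, the triples in the product of these pieces contribute
\[
\sum_l x_{(a_1,\,a_2^j,\,a_3^l)}\;y_{(b_1^i,\,b_2,\,b_3^l)}
\]
to the output indexed by $(c_1^i,c_2^j,c_3)$. The entry of $x$ depends only on $(j,l)$, and the entry of $y$ only on $(l,i)$. Hence these sums are the entries of one matrix product, which we pad with zeros to dimension $w$. Every triple of $E_1\times E_2\times E_3$ arises from exactly one choice of pieces and of indices $i,j,l$.
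\end{proof}

\paragraph{Preprocessing.}
Apply Lemma~\ref{lem:hash} to each factor with $r=m^{10/7}$, and store the primes and the lists. If $\ell$ bounds the bit lengths, then
\[
p_i\le2m^{10/7},\qquad |F_i|\le c_0\ell\,m^{11/7}.
\]

\paragraph{Query.}
For $J\subseteq\{1,\dots,d\}$, let $H_J$ be the product relation whose $i$-th factor is $F_i$ if $i\in J$, and $G_i$ otherwise. Expanding the product of the identities $\mathbf 1_{T_i}=\mathbf 1_{G_i}-\mathbf 1_{F_i}$ gives
\begin{equation}\label{eq:ie}
\Phi_T=\sum_{J\subseteq\{1,\dots,d\}}(-1)^{|J|}\,\Phi_{H_J}.
\end{equation}
There are $2^d=O(1)$ terms, so it suffices to evaluate one.

Fix $J$ and let $I$ be its complement. We move the coordinates in $I$ into the ring. Let $\Gamma=\prod_{i\in I}\Z_{p_i}$, and define vectors over $\Z[\Gamma]$ by
\[
\bar x_{a_J}=\sum_{a_I}x_{(a_I,a_J)}X^{a_I},\qquad \bar y_{b_J}=\sum_{b_I}y_{(b_I,b_J)}X^{b_I}.
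\]
Let $F_J=\prod_{i\in J}F_i$. The equality $a_I+b_I=c_I$ holds in $\Gamma$ exactly when $(a_i,b_i,c_i)\in G_i$ for all $i\in I$. Therefore $\Phi_{H_J}(x,y)_c$ is the coefficient of $X^{c_I}$ in $\Phi_{F_J}(\bar x,\bar y)_{c_J}$. Building $\bar x$ and $\bar y$, initializing the outputs, and reading off the coefficients take time $\Ot(n+m^{|J|}|\Gamma|)=\Ot(n^{10/7})$.

Write $|J|=3t+e$ with $e\in\{0,1,2\}$. Split $J$ into three parts of sizes $t$, $t$, and $t+e$. Let $E_1$, $E_2$, $E_3$ be the products of the relations $F_i$ over these parts. An empty product consists of one triple of empty tuples. Apply Lemma~\ref{lem:stars} with $w=\lceil m^{4t/7}\rceil$. In its bound, each of the first two factors is at most $2(c_0\ell)^tm^t$, and the third is at most $2(c_0\ell)^{t+e}m^{t+11e/7}$. So we need
\[
O\big(\ell^d\,m^{3t+11e/7}\big)
\]
products of $w\times w$ matrices over $\Z[\Gamma]$, where $|\Gamma|=O(m^{10(d-3t-e)/7})$. The number of products, multiplied by $w^{9/4+\eps/2}\,|\Gamma|$, is
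\begin{equation}\label{eq:count}
O\Big(\ell^d\,m^{\,3t+\frac{11e}7+\frac{9t}7+\frac{10(d-3t-e)}7}\,n^{\eps/2}\Big)
=O\Big(\ell^d\,m^{\frac{10d+e}7}\,n^{\eps/2}\Big)
=O\Big(\ell^d\,n^{\frac{10}7+\frac2{7d}+\frac\eps2}\Big).
\end{equation}
By Lemma~\ref{lem:mm}, this bounds the time of the matrix products up to polylogarithmic factors. It also bounds the time to list and sort $E_1$, $E_2$, $E_3$, to fill the matrices, and to add up the results. Since $\ell$ is polylogarithmic, Theorem~\ref{thm:many} follows.

\paragraph{Remarks.}
The improvement over $n^{1.5}$ does not depend on the value $9/4$. For a matrix multiplication exponent $\omega$, put $u=(3+2\omega)/(3+\omega)$, $r=m^u$, and $w=\lceil m^{(2-u)t}\rceil$. A coordinate in $I$ then costs $m^u$. A coordinate in $J$, apart from the $e$ left over, costs $m^{1+(2-u)\omega/3}=m^u$. The query exponent is thus $u+O(1/d)$, and $u<1.5$ whenever $\omega<3$.

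\section{Deterministic algorithms without preprocessing}

When the factors are small, the preprocessing is cheaper than a query. We can then also drop the assumption that the sets in the factors have similar sizes.

\begin{theorem}\label{thm:fine}
For every $\eps>0$ there is $\delta>0$ such that the following holds. Let $\U$ be a universe of size at most $n$, given as a product of factors of size at most $n^\delta$. Then any query on $\U$ can be answered deterministically in time $O(n^{10/7+\eps})$, with no preprocessing.
\end{theorem}

\begin{proof}
Choose an integer $d\ge10$, and then $0<\eta\le1/d$, such that
\[
\Big(\frac{10}7+\frac2{7d}+\frac\eps2\Big)(1+d\eta)\le\frac{10}7+\eps .
\]
Let $\delta=\eta^2/7$. We will regroup the factors into $d$ factors of size at most $n^{1/d+\eta}$.

Give the $i$-th factor the weight $v_i=(\log_n|A_i|,\log_n|B_i|,\log_n|C_i|)\in[0,\delta]^3$. Weights add up when factors are merged, and each coordinate of $\sum_iv_i$ is at most $1$. As long as two factors have weights of $1$-norm below $\delta$, merge them. Afterwards there are at most $3/\delta+1$ factors, and all weights lie in $[0,2\delta]^3$.

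Assign each remaining factor to one of $d$ groups, independently and uniformly. For a fixed group and coordinate, the total weight has mean at most $1/d$ and variance at most $2\delta/d$. By Chebyshev's inequality and a union bound, the probability that one of the $3d$ totals exceeds $1/d+\eta$ is at most $6\delta/\eta^2<1$. So a suitable assignment exists. There are only constantly many assignments, and we try them all.

Merge each group into one factor, using $(\{0\},\{0\},\{0\})$ for an empty group. Apply Theorem~\ref{thm:many} with $m=\lfloor n^{1/d+\eta}\rfloor$ and with $\eps/2$ in place of $\eps$. The deterministic preprocessing takes time $\Ot(m^5)\le\Ot(n)$, so we perform it as part of the query. The choice of $d$ and $\eta$ gives the claimed time.
\end{proof}

\paragraph{Sets recognized with little memory.}
A set $A\subseteq[2^L]$ has \emph{width} at most $W$ if it is accepted by an ordered branching program of width $W$. Such a program is a deterministic automaton with at most $W$ states, which reads the $L$ bits of an integer starting from the least significant one. Its transitions may depend arbitrarily on the position. For example, the integers with a prescribed number of ones form a set of width at most $L+1$. Sets of small width need not be products, and adding their elements may produce carries.

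\begin{theorem}\label{thm:bp}
For all $\eps>0$ and $\lambda\ge1$ there is a constant $K$ such that the following holds. Let $A,B,C\subseteq[2^L]$, where $L\le\lambda\log_2n$, be sets of at most $n$ integers each, given by ordered branching programs of width $W$. Then any query on $(A,B,C)$ can be answered deterministically in time $O(W^Kn^{10/7+\eps})$, with no preprocessing.
\end{theorem}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:fine}. Cut the bit positions into $D$ consecutive blocks of lengths $h_1,\dots,h_D\le\delta\log_2n$, where $D$ is bounded in terms of $\lambda$ and $\delta$. Write $a_i\in[2^{h_i}]$ for the $i$-th block of an integer $a$, counting from the least significant one.

Classify the elements of $A$ by the states that the program reaches at the ends of the $D$ blocks. There are at most $W^D$ classes. Each class is a Cartesian product $A_1\times\dots\times A_D$, where $A_i$ consists of the block values that lead from one prescribed state to the next. We find $A_i$ by trying all $2^{h_i}\le n^\delta$ values. Partition $B$ and $C$ in the same way, and discard empty classes.

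We have $a+b=c$ if and only if there are carries $\kappa_1,\dots,\kappa_{D-1}\in\{0,1\}$ such that, with $\kappa_0=\kappa_D=0$,
\[
a_i+b_i=c_i+2^{h_i}\kappa_i-\kappa_{i-1}\qquad\text{for } i=1,\dots,D .
\]
The carries are unique when they exist. Fix one class of each set and a sequence of carries. The corresponding solutions are exactly the solutions of the product universe with factors
\[
\big(A_i,\;B_i,\;C_i+2^{h_i}\kappa_i-\kappa_{i-1}\big).
\]
This universe has size at most $n$, because the classes are subsets of $A$, $B$, and $C$. Its factors have size at most $n^\delta$. Apply Theorem~\ref{thm:fine} to each of the at most $W^{3D}2^D$ choices, and add up the answers.
\end{proof}

\section{Asymptotic rank for arbitrary universes}

The \emph{3SUM tensor} of a universe $\U$ is the trilinear form $\tau_\U=\sum_{(a,b,c)\in T}x_ay_bz_c$. Its \emph{rank} $R(\tau_\U)$ is the least number of multiplications in a bilinear algorithm for $\Phi_T$ over $\mathbb C$. The tensor of a product of universes is the Kronecker product of their tensors. The \emph{asymptotic rank} of a tensor $\tau$ is $\widetilde R(\tau)=\lim_{k\to\infty}R(\tau^{\otimes k})^{1/k}$. The limit exists because rank is submultiplicative.

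\begin{theorem}\label{thm:rank}
Every integer universe $\U$ of size at most $n$ satisfies $\widetilde R(\tau_\U)\le n^{10/7}$, regardless of the magnitude of its elements.
\end{theorem}

\begin{proof}
Fix $\U$, an integer $d\ge1$, and $\eps>0$. For $k\ge1$, view $\U^{kd}$ as a product of $d$ copies of $\U^k$, and merge each copy into one integer factor. These factors have size at most $m=n^k$ and bit length $\ell=O(k)$, where the constant depends on $\U$.

Consider the algorithm of Section~\ref{sec:many} over $\mathbb C$. Apart from the matrix products, all its steps are linear maps that do not depend on the query. The discrete Fourier transform identifies the ring $\mathbb C[\Gamma]$ with $\mathbb C^{|\Gamma|}$. Hence a product of $w\times w$ matrices over $\mathbb C[\Gamma]$ has rank $O(w^{9/4+\eps/2}|\Gamma|)$. By~\eqref{eq:ie} and~\eqref{eq:count},
\[
R\big(\tau_\U^{\otimes kd}\big)=O\Big(k^d\,\big(n^{kd}\big)^{\frac{10}7+\frac2{7d}+\frac\eps2}\Big),
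\]
with a constant independent of $k$. Taking $kd$-th roots and letting $k\to\infty$ gives $\widetilde R(\tau_\U)\le n^{10/7+2/(7d)+\eps/2}$. Finally, let $d\to\infty$ and $\eps\to0$.
\end{proof}

\paragraph{Remarks.}
Let $f$ be any nonnegative function on tensors such that $f(\tau)\le R(\tau)$ and $f(\tau\otimes\tau')\ge f(\tau)f(\tau')$. Flattening ranks and all points of Strassen's asymptotic spectrum~\cite{Str88} are examples. Then $f(\tau)^k\le R(\tau^{\otimes k})$ for every $k$, so $f(\tau_\U)\le n^{10/7}$. If some universes really do have rank $n^{1.5-o(1)}$, then their rank exceeds their asymptotic rank by a factor of at least $n^{1/14-o(1)}$, and no such function $f$ can certify it.

\end{document}
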